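# A short proof of Gilmore's ideal quotient theorem for the non-local ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmore proved that closing a strand of a framed braid graph replaces its non-local ideal by an ideal quotient. Her proof is a long Gröbner basis computation. We give an elementary proof of about one page, by constructing a linear map that divides by an edge variable modulo the non-local ideal. The proof treats all framings at once, and works for every directed graph over every commutative ring.

## 1. Introduction

The non-local ideal $N(G)$ arises in Ozsváth and Szabó's cube of resolutions for knot Floer homology [OS]. Gilmore [G] defined it for framed graphs and determined how it changes under braid closure.

Let $G$ be a framed braid graph on $b$ strands, and let $G^{(k)}$ be obtained by closing its $k$ rightmost strands. Let $\pi_k\colon\mathcal E(G^{(k)})\to\mathcal E(G^{(k+1)})$ be the projection of edge rings. Let $z_k$ be the variable of the top edge of the $k$th strand, written $z_\tau^{(k)}$ in [G]. The definitions are recalled in Section 2.

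**Theorem A** (Gilmore [G, Theorem 1.1]). *For every framing and every $0\le k\le b-2$,*
$$\pi_k\bigl(N(G^{(k)})\bigr):(z_{k+1})=N(G^{(k+1)}).$$

**Previous work.** The only earlier proof I know is Gilmore's, which occupies Sections 3–8 of [G]. She works over $\mathbb F[t^{-1},t]]$ with $\mathbb F$ a field. She adjoins an elimination variable, chooses a monomial order adapted to the strand, and runs Buchberger's algorithm by hand. This requires computing nine families of S-polynomials, first for the blackboard framing and then for general framings.

**What is new.** We replace that computation by a direct proof that monomials are non-zero-divisors modulo $N(G)$. The proof consists of one induction (Lemma 1) and one explicit linear map (Lemma 2), and it quotes no outside result. It yields Theorem B below, which contains Theorem A and assumes nothing about planarity, valence, connectedness or the coefficient ring. In Section 4 we also reprove Gilmore's corollary on the full closure.

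**Credit for the ideas.** The easy comparison of generators, formula (3) below, is already in [G, Sections 4.2 and 8.1].

The guiding observation is that $N(G)$ is a twisted lattice ideal for the lattice of cuts of $G$. Our two lemmas are direct versions, for this ideal, of two known principles:

- the circuits of a unimodular lattice form its Graver basis ([S, Proposition 8.11]; see [BPS] for graphs);
- lattice ideals are saturated with respect to the variables [ES, Section 2].

The induction in Lemma 1 adapts the level-set argument of chip-firing theory, as in [DG, Lemma 1.3], with the chips placed on edges instead of vertices. None of this theory is needed below.

## 2. Definitions and statement

Fix a nonzero commutative ring $R$ and a unit $t\in R$.

A *framed graph* $G$ consists of a finite set $V$ of vertices and a finite set of directed edges. Each edge $e$ has a *framing* $\ell_e\in\mathbb Z$. Each end of an edge is either attached to a vertex or *free*. Loops and multiple edges are allowed. The *edge ring* $\mathcal E(G)$ is the polynomial ring over $R$ with one variable $x_e$ for each edge. We put
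$$y_e=t^{-\ell_e}x_e .$$

Let $\Gamma\subseteq V$. An edge is *internal* to $\Gamma$ if both its ends lie in $\Gamma$. It *leaves* $\Gamma$ if only its tail does, and it *enters* $\Gamma$ if only its head does. Set
$$X_\Gamma=\prod_{e\text{ internal to }\Gamma}t^{\ell_e}\prod_{e\text{ leaves }\Gamma}x_e,\qquad Y_\Gamma=\prod_{e\text{ enters }\Gamma}y_e,\qquad g_\Gamma=X_\Gamma-Y_\Gamma .$$
The *non-local ideal* $N(G)\subseteq\mathcal E(G)$ is generated by the $g_\Gamma$ for all $\Gamma\subseteq V$.

Now let $\tau$ be an edge with a free head, and let $\beta\neq\tau$ be an edge with a free tail. *Closing $\tau$ to $\beta$* means joining these two free ends. The result is a framed graph $G'$ with the same vertices, in which $\tau$ and $\beta$ have become one edge $c$ of framing $\ell_c=\ell_\tau+\ell_\beta$. The *projection* $\pi\colon\mathcal E(G)\to\mathcal E(G')$ is the surjective $R$-algebra map that fixes the other variables and satisfies
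$$\pi(x_\tau)=x_c,\qquad \pi(x_\beta)=t^{-\ell_\tau}x_c .$$
In particular $\pi(y_\beta)=y_c$.

**Theorem B.** *For every framed graph $G$ and every such closure $G'$,*
$$\pi\bigl(N(G)\bigr):(x_c)=N(G').$$

**Theorem A is a special case.** Take $R=\mathbb F[t^{-1},t]]$. Given a graph in Gilmore's sense, take its thick edges and bivalent vertices as our vertices, its thin edges as our edges, and its boundary vertices as free ends. Then $\mathcal E$ and $N$ are exactly those of [G, Definitions 2.1 and 2.2].

Let $\tau$ and $\beta$ be the top and bottom edges of the $(k+1)$st strand of $G^{(k)}$. They are distinct, because in [G] every component has a vertex of degree greater than one. Closing $\tau$ to $\beta$ gives $G^{(k+1)}$. The map $\pi_k$ of [G, Section 2.5] is the quotient by $x_\tau-t^{\ell_\tau}x_\beta$ that retains $x_\tau$. Thus $\pi_k=\pi$ and $z_{k+1}=x_c$.

## 3. The proof

Let $G$ be any framed graph, and write $\mathcal E=\mathcal E(G)$ and $N=N(G)$. A *term* is a unit of $R$ times a monomial in the $x_e$ with nonnegative exponents.

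For $v\in V$ and $f\colon V\to\mathbb Z$, define the following units of the Laurent polynomial ring $R[x_e^{\pm1}]\supseteq\mathcal E$:
$$r_v=\frac{\prod_{\operatorname{tail}(e)=v}x_e}{\prod_{\operatorname{head}(e)=v}y_e},\qquad r^f=\prod_{v\in V}r_v^{\,f(v)} .$$
With the convention that $f=0$ at free ends,
$$\text{the exponent of }x_e\text{ in }r^f\text{ is }f(\operatorname{tail}e)-f(\operatorname{head}e).\tag{1}$$
Let $1_\Gamma$ be the indicator function of $\Gamma\subseteq V$. An edge internal to $\Gamma$ contributes $x_e/y_e=t^{\ell_e}$ to $\prod_{v\in\Gamma}r_v$, so
$$r^{1_\Gamma}=X_\Gamma/Y_\Gamma .\tag{2}$$

**Lemma 1.** *If $m$ and $m'=m\,r^f$ are both terms, then $m\equiv m'\pmod N$.*

*Proof.* We use induction on $\|f\|=\sum_v|f(v)|$. The case $f=0$ is trivial. Otherwise, since exchanging $m$ and $m'$ negates $f$, we may assume that
$$\Gamma=\{v\in V: f(v)>0\}$$
is nonempty.

If $e$ enters $\Gamma$, then $x_e$ has negative exponent in $r^f$, by (1). Since $m\,r^f$ is a term, $x_e$ divides $m$. Hence $m=nY_\Gamma$ for some term $n$, and so $m\equiv nX_\Gamma \pmod N$.

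By (2), $m'=nX_\Gamma\, r^{f-1_\Gamma}$. Since $\|f-1_\Gamma\|<\|f\|$, induction gives $nX_\Gamma\equiv m'\pmod N$. ∎

**Lemma 2.** *For every monomial $z\in\mathcal E$, we have $N:(z)=N$.*

*Proof.* We construct an $R$-linear map $D\colon\mathcal E\to\mathcal E/N$ that divides by $z$. For a term $m$, consider the set
$$C(m)=\{\,z^{-1}m\,r^f\mid f\colon V\to\mathbb Z\,\}.$$
If $C(m)$ contains a term, let $D(m)$ be the class of that term. By Lemma 1 the choice does not matter. If $C(m)$ contains no term, let $D(m)=0$.

We have $D(um)=uD(m)$ for units $u\in R$, and the monomials form an $R$-basis of $\mathcal E$. So $D$ extends to an $R$-linear map on $\mathcal E$. It has two properties.

- For each monomial $m$ we have $m\in C(zm)$. By linearity, $D(zp)=p+N$ for all $p\in\mathcal E$.
- For each monomial $m$ and each $\Gamma$ we have $C(mX_\Gamma)=C(mY_\Gamma)$ by (2), so $D(mg_\Gamma)=0$. The elements $mg_\Gamma$ span $N$ over $R$, so $D(N)=0$.

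Therefore $zp\in N$ implies $p+N=D(zp)=0$, that is, $p\in N$. The inclusion $N\subseteq N:(z)$ is trivial. ∎

**Proof of Theorem B.** Use primes for objects belonging to $G'$. We claim that for every $\Gamma\subseteq V$,
$$\pi(g_\Gamma)=\begin{cases}y_c\,g'_\Gamma&\text{if }c\text{ is internal to }\Gamma,\\ g'_\Gamma&\text{otherwise.}\end{cases}\tag{3}$$

Indeed, $\tau$ contributes the factor $x_c$ to $\pi(X_\Gamma)$ exactly when the tail of $c$ lies in $\Gamma$. Likewise, $\beta$ contributes the factor $y_c$ to $\pi(Y_\Gamma)$ exactly when the head of $c$ lies in $\Gamma$. If $c$ is not internal to $\Gamma$, these are also the contributions of $c$ to $X'_\Gamma$ and $Y'_\Gamma$. If $c$ is internal, it contributes $t^{\ell_c}$ and $1$ in place of $x_c=y_ct^{\ell_c}$ and $y_c$. All other edges contribute equally in $G$ and $G'$. This proves (3).

Since $\pi$ is surjective and $y_c$ is a unit multiple of $x_c$, formula (3) gives
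$$x_c\,N(G')\subseteq\pi\bigl(N(G)\bigr)\subseteq N(G').\tag{4}$$
Applying Lemma 2 to $G'$, we conclude that
$$N(G')\subseteq\pi\bigl(N(G)\bigr):(x_c)\subseteq N(G'):(x_c)=N(G').\qquad∎$$

This completes the proof of Theorems A and B.

## 4. The full closure

For completeness we also derive [G, Corollary 1.2]. Let $G$ be a braid graph with no strands closed. It has no loops, so its *quadratic ideal* $Q(G)$ is the ideal generated by the $g_{\{v\}}$ for $v\in V$.

**Corollary.** *Let $\Pi=\pi_{b-2}\circ\cdots\circ\pi_0$ and $z=z_1\cdots z_{b-1}$. Then*
$$\Pi\bigl(Q(G)\bigr):(z)=N(G^{(b-1)}).$$

*Proof.* We first check the known equality $Q(G)=N(G)$ (see [M, Proposition 5.4] and [G, Section 1]). We show that $g_\Gamma\in Q(G)$ by induction on $|\Gamma|$, starting from $g_\emptyset=0$.

Let $v$ be a highest vertex of $\Gamma$ in the braid, and put $\Delta=\Gamma\setminus\{v\}$. Edges point upward, so none runs from $v$ to $\Delta$. Thus every edge leaving $\{v\}$ leaves $\Gamma$, and every edge entering $\Delta$ enters $\Gamma$. It follows that $X_\Gamma/X_{\{v\}}$ and $Y_\Gamma/Y_\Delta$ are terms. By (2) we have $X_\Gamma/Y_\Gamma=X_{\{v\}}X_\Delta/(Y_{\{v\}}Y_\Delta)$, and hence
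$$g_\Gamma=\frac{X_\Gamma}{X_{\{v\}}}\,g_{\{v\}}+\frac{Y_\Gamma}{Y_\Delta}\,g_\Delta\in Q(G).$$

Now apply (4) once for each closed strand. This gives
$$z\,N(G^{(b-1)})\subseteq\Pi\bigl(Q(G)\bigr)\subseteq N(G^{(b-1)}),$$
and Lemma 2 finishes the proof as before. ∎

## References

Numbering in [G] and [DG] follows the arXiv versions.

[BPS] D. Bayer, S. Popescu and B. Sturmfels, *Syzygies of unimodular Lawrence ideals*, J. Reine Angew. Math. 534 (2001), 169–186. arXiv:math/9912247.

[DG] J. van Dobben de Bruyn and D. Gijswijt, *Treewidth is a lower bound on graph gonality*, arXiv:1407.7055.

[ES] D. Eisenbud and B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45.

[G] A. Gilmore, *Framed graphs and the non-local ideal in the knot Floer cube of resolutions*, Algebr. Geom. Topol. 15 (2015), 1239–1302. arXiv:1308.3266.

[M] C. Manolescu, *An untwisted cube of resolutions for knot Floer homology*, Quantum Topol. 5 (2014), 185–223. arXiv:1108.0032.

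[OS] P. Ozsváth and Z. Szabó, *A cube of resolutions for knot Floer homology*, J. Topol. 2 (2009), 865–910. arXiv:0705.3852.

[S] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.
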